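\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\mm}{\mathrm m}
\newcommand{\jj}{\mathtt j}
\newcommand{\eb}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\err}{err}
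\DeclareMathOperator{\meas}{meas}

\title{\bf A short proof of the KAM theorem for the\\
Hamiltonian derivative wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We give a short, self-contained proof of the theorem of Berti, Biasco and Procesi
on analytic, reducible, quasi-periodic solutions of the Hamiltonian derivative wave equation.
It covers every positive mass and every choice of tangential sites. The iteration uses one
Banach algebra of linear operators and no nonlinear change of variables.
\\[1mm]
{\sc 2020 AMS subject classification}: 37K55, 35L05.

\section{Introduction}

KAM theory for wave equations goes back to Kuksin \cite{Ku}, Wayne \cite{Wa} and P\"oschel \cite{Po}.
In these works the nonlinearity contains no derivatives, so the perturbation is smoothing and it
moves the $j$-th normal frequency only by $O(1/j)$. This decay is what allows one to impose the
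second order Melnikov conditions, and it is lost as soon as the nonlinearity contains one derivative.

Periodic solutions of derivative wave equations were studied by Bourgain \cite{Bo} and, for
derivatives of order less than one, by Craig \cite{Cr}. The quasi-periodic problem was solved by
Berti-Biasco-Procesi, for Hamiltonian equations in \cite{BBP} and for reversible ones in \cite{BBP2}.
Their schemes transform the whole nonlinear system at each step. To control the normal frequencies
they need a class of nonlinear functions of infinitely many variables, the quasi-T\"oplitz functions.
This class has to be shown stable under Poisson brackets, flows, homological equations,
Birkhoff normalization and the passage to action-angle variables.

A later approach, introduced by Baldi-Berti-Montalto \cite{BBM}, first regularizes the linearized
operator and then diagonalizes it inside a Nash-Moser scheme. For Klein-Gordon equations we mention
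the linear reducibility theorem of Berti-Feola-Procesi-Terracina \cite{BFPT} and the recent work of
Xue \cite{Xue}. The latter constructs finitely smooth tori for quasi-linear Dirichlet problems and
almost every mass, without a stability statement. We know of no second proof of the result of \cite{BBP}.

\smallskip

The purpose of this paper is to give an elementary one. The equation is
\begin{equation}\label{DNLW}
y_{tt}-y_{xx}+\mm y+f(Dy)=0\,,\qquad D:=\sqrt{-\partial_{xx}+\mm}\,,\qquad x\in\T:=\R/2\pi\Z\,,
\end{equation}
where $\mm>0$ and $f$ is real analytic near the origin, with
\begin{equation}\label{f}
f(v)=av^3+\sum_{k\geq5}f_kv^k\,,\qquad a\neq0\,.
\end{equation}
Let $\lambda_j:=\sqrt{j^2+\mm}$. Choose any set $\mathcal I=\{\jj_1,\dots,\jj_n\}$ of $n\geq2$ distinct
integers, and put $\jj:=(\jj_1,\dots,\jj_n)$, $\bar\om:=(\lambda_{\jj_1},\dots,\lambda_{\jj_n})$.
The parameters are the squared amplitudes $\e^2\xi_l$ of the modes in $\mathcal I$, where
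$\xi\in\Xi:=[\xi_*,1]^n$ and $\xi_*\in(0,1)$ is arbitrary. To $\xi$ we attach the frequency vector
\begin{equation}\label{omega}
\om_l:=\bar\om_l+\mu\,(2|\xi|-\xi_l)\,,\qquad \mu:=\tfrac32a\e^2\,,\qquad |\xi|:=\xi_1+\dots+\xi_n\,.
\end{equation}
The phase space consists of the pairs $(Dy,y_t)\in H^{\rho,p}\times H^{\rho,p}$, where $\rho>0$,
$p>1/2$ are arbitrary and $H^{\rho,p}$ has the norm
$(\sum_j|u_j|^2e^{2\rho|j|}\langle j\rangle^{2p})^{1/2}$, $\langle j\rangle:=1+|j|$.

\begin{theorem}\label{main}
There are $\e_0,c_0,C>0$ and, for each $0<\e<\e_0$, a compact nowhere dense set
$\mathcal C_\e\subset\Xi$ with $\meas(\Xi\setminus\mathcal C_\e)\leq C\e^{c_0}$, such that the following
holds for all $\xi\in\mathcal C_\e$.
\\[1mm]
$\bullet$ {\bf (Existence)} The vector $\om$ is Diophantine. There is a real analytic function
$$
\mathtt y(\theta)=2\e\sum_{l=1}^n\lambda_{\jj_l}^{-1}\sqrt{\xi_l}\,\cos\theta_l+O(\e^2)\,,\qquad\theta\in\T^n\,,
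$$
Lipschitz in $\xi$, such that $y=\mathtt y(\vp+\om t+\jj x)$ solves \eqref{DNLW}-\eqref{f} for every
$\vp\in\T^n$. These solutions fill an analytically embedded $n$-dimensional torus.
\\[1mm]
$\bullet$ {\bf (Reducibility)} A bounded, invertible, linear change of variables, depending analytically
on the point of the torus, turns the linearized equation into
\begin{equation}\label{reduced}
\dot\chi=0\,,\qquad\dot\vartheta=b\chi\,,\qquad\dot z_j=\ii\Omega_jz_j\quad(j\in\Z\setminus\mathcal I)\,,
\end{equation}
where $\chi,\vartheta\in\R^n$, and the matrix $b$ and the numbers $\Omega_j$ are real and constant.
All the Lyapunov exponents are zero.
\end{theorem}

This is Theorem 1.1 of \cite{BBP}, written out in full. We do not reprove the abstract KAM theorem from
which it is deduced there, and we do not try to optimize $c_0$.

\smallskip

We now describe the proof. The unknowns are a traveling wave $W$, a linear operator $Q$ and a normal
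form $\cN$. We solve together, by Newton's method, the two equations
$$
\cF(W)=0\,,\qquad\cL(W)Q=Q\cN\,,
$$
where the first is \eqref{DNLW} and $\cL(W)$ is its linearization. There are three main points.
\begin{enumerate}
\item
{\it The nonlinearity is never transformed.} It enters $\cL(W)$ as a multiplication operator, whose
symbol does not depend on the space frequency $j$ at all. Hence the dependence on $j$ has to be
followed only for linear operators.
\item
{\it One more term in the norm replaces the quasi-T\"oplitz theory.} We ask that symbols satisfy
$A(j+1)-A(j)=O(j^{-2})$. By the Leibniz rule this property survives products and division by the small
divisors, just as Lipschitz dependence on parameters does. It gives at once
$\Omega_j=\lambda_j+a_\pm+O(\e/|j|)$ as $j\to\pm\infty$, with $a_\pm$ independent of $j$.
\item
{\it The tangential directions need no special coordinates.} They form a $2n\times2n$ block of $\cN$.
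By parity and translation invariance the square of this block is zero, so the homological equations
are solved by a formula with three terms.
\end{enumerate}
The sizes fit as follows. After one explicit step both errors are $O(\e^4)$. The vector $\om$ varies
in a set of diameter $O(\e^2)$. At this resolution there are, for each time Fourier index, about
$1/\e$ different divisors. We can therefore keep them all above roughly $\e^3$, and the small
parameter of the iteration is $\e^4/\e^3=\e$.

\smallskip

Several ideas come from earlier work. Solving the invariance and reducibility equations together is
the method of Luque-Villanueva \cite{LV} in finite dimension; a scheme of this kind for wave equations,
combined with a regularization, appears in \cite{Xue}. The use of the derivatives of an approximate
torus as an approximate kernel is familiar from \cite{LGJV}, \cite{BB}, and the use of reversibility
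to keep the frequencies real from \cite{Mo}, \cite{BBP2}. Our norm is a rudimentary, one-dimensional
version of the T\"oplitz-Lipschitz norm of Eliasson-Kuksin \cite{EK}. Conservation of momentum is used as in
\cite{GY}, \cite{BBP}, in the language of traveling waves of \cite{BFM}. The splitting into low and high
modes in the measure estimate, and the non-degeneracy argument based on $4/(2n-1)\notin\Z$, are taken
from \cite{BBP}. Lemma \ref{fourwave} is a qualitative form of small divisor lemmas in \cite{Po},
\cite{BBP}; we prove it by the classical kinematics of relativistic collisions on a line.
No result of these papers is used without proof.

\smallskip

The plan is the following.
\begin{itemize}
\item {\sc Section \ref{sec:2}} introduces the algebra of operators and rewrites the equation.
\item {\sc Section \ref{sec:3}} describes the normal forms and their divisors.
\item {\sc Section \ref{sec:4}} states the KAM Theorem \ref{KAM} and the measure estimate, Theorem
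\ref{measure}. They are proved in {\sc sections \ref{sec:5}} and {\sc \ref{sec:6}}.
\item {\sc Section \ref{sec:7}} deduces Theorem \ref{main}.
\end{itemize}

\section{Functional setting}\label{sec:2}

The matrix $(2-\delta_{ll'})_{1\leq l,l'\leq n}$ is invertible, its eigenvalues being $2n-1$ and $-1$.
So \eqref{omega} is an affine bijection of $\Xi$ onto a set $\cO_0$, and its inverse has Lipschitz
constant $O(\e^{-2})$. From now on the parameter is $\om$, and it ranges over a compact set
$\cO\subset\cO_0$.

Put $s_*:=1+\rho\max_l|\jj_l|$. All widths of analyticity $s$ lie in $[0,s_*+1]$. Constants $C$ depend
only on $\mm,f,\mathcal I,\xi_*,\rho,p$, and $\e$ is always small in terms of these data.
We write $|k|:=\sum_l|k_l|$, and $e_1,\dots,e_n$ is the standard basis of $\Z^n$.

\subsection{Waves and operators}

We work with $\C^2$-valued functions $w=(w_+,w_-)$ of $(\vp,x)\in\T^n\times\T$, and we set
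$\theta:=\vp+\jj x$. For a scalar, vector or matrix valued function $u(\om,j)$ on $\cO\times\Z$, let
$|u|_\infty$ be the supremum of its Euclidean (operator) norm, and let
$$
|u|_*:=\e^3\sup_j\,{\rm Lip}_\om\,u(\cdot,j)+\e^2\sup_{\om,j}\,\langle j\rangle^2|u(\om,j+1)-u(\om,j)|\,.
$$

\begin{definition}{\bf (Waves and operators)}
A wave and an operator are, respectively, series
$$
W=\sum_{k\in\Z^n}e^{\ii k\cdot\theta}\,W_k\,,\qquad
A=\sum_{k\in\Z^n}e^{\ii k\cdot\theta}A_k(-\ii\partial_x)\,,
$$
where the vectors $W_k$ and the $2\times2$ matrices $A_k(j)$, $j\in\Z$, are {\sc real} and depend on
$\om\in\cO$. We set
\begin{equation}\label{norm}
\|A\|_s:=\sum_ke^{s|k|}\Big(\langle\jj\cdot k\rangle^2|A_k|_\infty+|A_k|_*\Big)\,.
\end{equation}
The same formula defines the norm of a wave, or of a scalar series $\sum_ke^{\ii k\cdot\theta}V_k$. For a
matrix $b$ depending only on $\om$ we write $\|b\|:=|b|_\infty+|b|_*$. A series has degree at most $K$
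if its coefficients vanish for $|k|>K$.
\end{definition}

\begin{lemma}\label{algebra}{\bf (Algebra)}
We have $\|AA'\|_s\leq\|A\|_s\|A'\|_s$ and $\|AW\|_s\leq\|A\|_s\|W\|_s$.
\end{lemma}

\begin{proof}
The product is given by
$$
(AA')_k(j)=\sum_{k'+k''=k}A_{k'}(j+\jj\cdot k'')A'_{k''}(j)\,.
$$
The Leibniz rule gives $|uu'|_*\leq|u|_*|u'|_\infty+|u|_\infty|u'|_*$. The inequality
$\langle j+h\rangle\leq\langle j\rangle\langle h\rangle$ gives $|u(\cdot+h)|_*\leq\langle h\rangle^2|u|_*$.
So, with $h':=\jj\cdot k'$ and $h'':=\jj\cdot k''$, the term $(k',k'')$ contributes to $\|AA'\|_s$ at most
$$
e^{s|k'|+s|k''|}\Big(\langle h'\rangle^2\langle h''\rangle^2|A_{k'}|_\infty|A'_{k''}|_\infty
+\langle h''\rangle^2|A_{k'}|_*|A'_{k''}|_\infty+|A_{k'}|_\infty|A'_{k''}|_*\Big)\,.
$$
This does not exceed the corresponding term of $\|A\|_s\|A'\|_s$. The formula for $AW$ is the same one,
evaluated at $j=0$.
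\end{proof}

The norms are complete, so the operators of finite norm form a Banach algebra with $\|I\|_s=1$.
For $s>0$ they preserve $C^\infty(\T^n\times\T,\C^2)$, and identities involving $D$ or $\partial_\vp$
are understood on this space.

A {\it mode} is a pair $\alpha=(j,\s)\in\Z\times\{\pm\}$, and $-\alpha:=(-j,-\s)$. Let $\eb_\alpha$ be
the function with $\s$-component $e^{\ii jx}$ and with the other component zero. An {\it entry} is a triple
\begin{equation}\label{entry}
(k,\alpha,\beta)\qquad\text{with}\qquad\alpha=(j+\jj\cdot k,\s)\,,\quad\beta=(j,\s')\,.
\end{equation}
The value of $A$ at this entry is $A_k^{\s\s'}(j)$, that is, the coefficient of
$e^{\ii k\cdot\vp}\eb_\alpha$ in $A\eb_\beta$.

Let $\mathcal S$ be the involution $(\mathcal Sw)_\s(\vp,x):=w_{-\s}(-\vp,-x)$. It sends
$e^{\ii k\cdot\vp}\eb_\alpha$ to $e^{-\ii k\cdot\vp}\eb_{-\alpha}$. A wave is {\it even} or {\it odd} if
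$\mathcal SW=W$ or $\mathcal SW=-W$. An operator is even or odd if it commutes or anticommutes with
$\mathcal S$; equivalently, its values are an even or odd function of $(k,\alpha,\beta)$.

\subsection{The equation}

In the variables $w_\pm:=(Dy\mp\ii y_t)/(2\e)$, equation \eqref{DNLW} reads
\begin{equation}\label{system}
-\ii\partial_tw_\s=\s Dw_\s+\s g(w_++w_-)\,,\qquad
g(v):=\frac{f(\e v)}{2\e}=\frac\mu3v^3+\frac{\e^4}2\sum_{k\geq5}f_k\e^{k-5}v^k\,.
\end{equation}
The function $y=\e D^{-1}(w_++w_-)$ is real if $w_-=\overline{w_+}$. For a wave $W$ put $V:=W_++W_-$ and
$$
\cF(W):=(-\ii\om\cdot\partial_\vp-\Sigma D)W-g(V)\binom1{-1}\,,\qquad
\cL(W):=-\ii\om\cdot\partial_\vp-\Sigma D-g'(V)J\,,
$$
where $\Sigma:=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$J:=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. If $\cF(W)=0$, then $W(\vp+\om t,x)$
solves \eqref{system}.

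The coefficients of $\cF(W)$ and $g'(V)$ are real. If $W$ is even, then $\cF(W)$ and $\cL(W)$ are odd.
By Lemma \ref{algebra} and the power series of $g$, for $W,H$ in a ball of fixed radius,
\begin{equation}\label{taylor}
\begin{aligned}
\|\cF(W+H)-\cF(W)-\cL(W)H\|_s&\leq C\e^2\|H\|_s^2\,,\\
\|\cL(W+H)-\cL(W)\|_s&\leq C\e^2\|H\|_s\,.
\end{aligned}
\end{equation}
Finally, writing $\partial_l:=-\ii\partial_{\vp_l}$, the chain rule gives
\begin{equation}\label{transl}
\cL(W)\,\partial_lW=\partial_l\,\cF(W)\,.
\end{equation}

\section{Normal forms}\label{sec:3}

\subsection{Resonant entries}

The $2n$ distinct modes $l^\s:=(\s\jj_l,\s)$ are called {\it tangential}, and the others {\it normal}.
We put $\kappa_\alpha:=\s e_l$ if $\alpha=l^\s$, and $\kappa_\alpha:=0$ if $\alpha$ is normal. The
projector $P$ on the normal modes satisfies $\|P\|_s\leq C$.

\begin{definition}{\bf (Resonant entries)}
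An entry $(k,\alpha,\beta)$ is resonant if $k=\kappa_\alpha-\kappa_\beta$ and, in addition, the modes
$\alpha,\beta$ are equal or are both tangential. We denote by $[A]$ the operator obtained from $A$ by
keeping only its resonant entries.
\end{definition}

The operator $[A]$ consists of $4n^2$ single entries and of $P$ times the diagonal of $A_0$. Hence
$\|[A]\|_s\leq C\|A\|_s$.

Given real $n\times n$ matrices $b(\om),c(\om)$, let $\sT(b,c)$ be the operator with value
$$
\tfrac12(\s b_{ll'}+\s'c_{ll'})\qquad\text{at the entry}\qquad\big(\s e_l-\s'e_{l'},\ l^\s,\ (l')^{\s'}\big)
$$
and zero elsewhere. Its norm is comparable to $\|b\|+\|c\|$. Every odd function of
$(\s,\s')\in\{\pm\}^2$ is a combination of $\s$ and $\s'$. Therefore
\begin{equation}\label{split}
A\ \text{odd}\quad\Longrightarrow\quad[A]=r+\sT(b,c)\,,\qquad\|r\|_s+\|b\|+\|c\|\leq C\|A\|_s\,,
\end{equation}
where $r$ is odd, diagonal ($r\eb_\alpha=r_\alpha\eb_\alpha$) and zero on the tangential modes.

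Consider the waves $\psi_l^\pm:=(e^{\ii\theta_l},\pm e^{-\ii\theta_l})$. The $\psi^+_l$ are even and the
$\psi^-_l$ are odd. Let $\Pi$ be the projector on their span: it keeps the terms
$e^{\ii k\cdot\vp}\eb_\alpha$ with $\alpha$ tangential and $k=\kappa_\alpha$. Summing over the signs, we find
\begin{equation}\label{Tpsi}
\sT(b,c)\psi_{l'}^+=\sum_lb_{ll'}\psi_l^-\,,\qquad
\sT(b,c)\psi_{l'}^-=\sum_lc_{ll'}\psi_l^+\,,\qquad\sT(b,0)^2=0\,.
\end{equation}
Moreover $\sT(b,c)$ commutes with $\Pi$, because it involves only tangential modes and preserves
$k-\kappa_\alpha$.

\begin{definition}{\bf (Normal form)}
Given $r$ as in \eqref{split} and a real matrix $b(\om)$, the associated normal form is
$$
\cN:=\cD-B\,,\qquad\cD:=-\ii\om\cdot\partial_\vp-\Omega\,,\qquad B:=\sT(b,0)\,,
$$
where $\Omega\eb_\alpha=\Omega_\alpha\eb_\alpha$ and
\begin{equation}\label{Omega}
\Omega_\alpha:=\begin{cases}\om\cdot\kappa_\alpha&\text{if $\alpha$ is tangential,}\\
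\s(\lambda_j+2\mu|\xi|)+r_\alpha&\text{if $\alpha=(j,\s)$ is normal.}\end{cases}
\end{equation}
We write $\cN^0=\cD^0-B^0$ and $\Omega^0$ for the choice $r=0$,
$b^0_{ll'}:=2\mu(2-\delta_{ll'})\sqrt{\xi_l\xi_{l'}}$.
\end{definition}

The commutator $[\cD,A]$ is obtained by multiplying each entry of $A$ by the {\it divisor}
$$
d(k,\alpha,\beta):=\om\cdot k-\Omega_\alpha+\Omega_\beta\,.
$$
This is an odd function of the entry, and it vanishes at the resonant ones. In a wave, $\cD$ multiplies
the term $e^{\ii k\cdot\vp}\eb_\alpha$, $\alpha=(\jj\cdot k,\s)$, by
\begin{equation}\label{wavediv}
\om\cdot k-\Omega_\alpha=d(k-\kappa_\beta,\alpha,\beta)\,,\qquad\text{$\beta$ any tangential mode.}
\end{equation}
The entry in \eqref{wavediv} is resonant exactly for the terms kept by $\Pi$. We record that
\begin{equation}\label{jordan}
[\cD,B]=0\,,\qquad B^2=0\,,\qquad\Pi\cD=\cD\Pi=0\,,\qquad\cN\psi_l^-=0\,.
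\end{equation}

\subsection{Small divisors}

In this subsection $K\geq2$, and the normal form satisfies
\begin{equation}\label{close}
\|\cN-\cN^0\|_0\leq\e^{10/3}\,.
\end{equation}
By \eqref{split} and the definition of the norm, this implies
\begin{equation}\label{rbound}
{\rm Lip}_\om\,r_\alpha\leq C\e^{1/3}\,,\qquad
|r_{(j+1,\s)}-r_{(j,\s)}|\leq\e\langle j\rangle^{-2}\,,\qquad
\|B\|_s\leq C\e^2\,,\qquad\|b^{-1}\|\leq C\e^{-2}\,.
\end{equation}
The last bound follows from $\|(b^0)^{-1}\|\leq C\e^{-2}$ and a Neumann series.

For fixed $k,\s,\s'$ we write $d(j)$ for the divisor of the entry \eqref{entry}.

\begin{lemma}\label{high}{\bf (High modes)}
Let $|k|\leq K$ and $|j|\geq K/\e$. Then the modes in \eqref{entry} are normal, and
\begin{itemize}
\item[(i)] if $\s=\s'$, then $|d(j+1)-d(j)|\leq C\e j^{-2}$;
\item[(ii)] if $\s\neq\s'$, then $|d(j+1)-d(j)|\leq C$ and $|d(j)|,|d(j+1)|\geq|j|$.
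\end{itemize}
\end{lemma}

\begin{proof}
Let $h:=\jj\cdot k$, so that $|h|\leq CK\leq C\e|j|$. The integers $j,j+1,j+h,j+h+1$ have the same
sign and modulus at least $3|j|/4\geq3/(4\e)$. In particular they give normal modes. By \eqref{rbound},
$r$ contributes at most $C\e j^{-2}$ to $d(j+1)-d(j)$.

In case (i) the remaining contribution has modulus
$$
|\lambda_{j+h+1}-\lambda_{j+h}-\lambda_{j+1}+\lambda_j|\leq C|h||j|^{-3}\leq C\e j^{-2}\,,
$$
since the second derivative of $\sqrt{t^2+\mm}$ lies between $0$ and $\mm|t|^{-3}$. In case (ii) it is
at most $2$, and both divisors have modulus at least $\frac32|j|-CK\geq|j|$.
\end{proof}

We denote by $A/d$ the operator obtained by dividing each non-zero entry of $A$ by its divisor.

\begin{lemma}\label{division}{\bf (Division)}
Let $0<\gamma\leq1$ and let $A$ have degree at most $K$. Suppose that $|d|\geq\gamma$ wherever $A$ is
not zero. Then
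$$
\|A/d\|_s\leq CK^2\big(\gamma^{-1}+\e^3\gamma^{-2}\big)\|A\|_s\,.
$$
The same bound holds for $\cD^{-1}G$, if $G$ is a wave of degree at most $K$ whose non-zero terms have
divisors \eqref{wavediv} of modulus at least $\gamma$.
\end{lemma}

\begin{proof}
The function $\phi(t):=t/\max\{t^2,\gamma^2\}$ is bounded by $\gamma^{-1}$, has Lipschitz constant
$\gamma^{-2}$, and equals $1/t$ for $|t|\geq\gamma$. So dividing by $d$ amounts to multiplying each
$A_k^{\s\s'}(j)$ by $u(j):=\phi(d(j))$. By the Leibniz rule it suffices to bound $|u|_\infty+|u|_*$.

Clearly $|u|_\infty\leq\gamma^{-1}$ and $\e^3\,{\rm Lip}_\om u\leq CK\e^3\gamma^{-2}$. By Lemma \ref{high},
$$
\e^2\langle j\rangle^2|u(j+1)-u(j)|\leq
\begin{cases}
CK^2\gamma^{-1}&\text{if }|j|<K/\e\,,\\
C\e^3\gamma^{-2}&\text{if }|j|\geq K/\e\,,\ \s=\s'\,,\\
C\e^2&\text{if }|j|\geq K/\e\,,\ \s\neq\s'\,.
\end{cases}
$$
The first line uses only $|u|_\infty\leq\gamma^{-1}$, and in the third $u=1/d$. For a wave there is no
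variable $j$, and the first two bounds suffice.
\end{proof}

\section{The KAM theorem}\label{sec:4}

An {\it approximate solution} on $\cO$ is a triple $\cU=(W,Q,\cN)$ made of an even wave, an even
invertible operator and a normal form. Its errors are the odd wave $E$ and the odd operator $R$ defined by
\begin{equation}\label{errors}
E:=\cF(W)\,,\qquad\cL(W)Q=Q(\cN-R)\,.
\end{equation}
We measure errors and distances by
\begin{align*}
\err_s(\cU)&:=\e^{-3}\big(\|E\|_s+\|R\|_s\big)\,,\\
\|\cU-\cU'\|_s&:=\e^{-1}\|W-W'\|_s+\|Q-Q'\|_s+\e^{-3}\|\cN-\cN'\|_s\,.
\end{align*}
The reference point is $\cU^0:=(W^0,I,\cN^0)$, where $W^0:=\sum_l\sqrt{\xi_l}\,\psi_l^+$. Note that
$\|W^0\|_s\leq C$.

\begin{theorem}\label{KAM}{\bf (KAM theorem)}
There is $c_0>0$ such that, for $\e$ small, there exist a compact set $\cO_\infty\subset\cO_0$ of
Diophantine vectors, with
$$
\meas(\cO_0\setminus\cO_\infty)\leq C\e^{c_0}\meas\cO_0\,,
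$$
and a triple $\cU=(W,Q,\cN)$ as above, defined on $\cO_\infty$, such that
$$
\cF(W)=0\,,\qquad\cL(W)Q=Q\cN\,,\qquad\|\cU-\cU^0\|_{s_*}\leq\e^{1/3}\,.
$$
\end{theorem}

At each step of the proof we discard the resonant parameters. Let $\tau:=2n+2$. Given a normal form $\cN$
on $\cO$, let $\cO(\cN,K)$ be the compact set of those $\om\in\cO$ for which
\begin{align}
|\om\cdot k|&\geq\e^2K^{-\tau}&&\text{for }0<|k|\leq K\,,\label{M0}\\
|d(k,\alpha,\beta)|&\geq\e^2K^{-\tau}&&\text{if $\alpha$ or $\beta$ is tangential,}\label{M1}\\
|d(k,\alpha,\beta)|&\geq\e^3K^{-\tau}&&\text{if $\alpha$ and $\beta$ are normal.}\label{M2}
\end{align}
In \eqref{M1}-\eqref{M2}, $(k,\alpha,\beta)$ runs over the non-resonant entries with $|k|\leq K$.

\begin{theorem}\label{measure}{\bf (Measure estimate)}
If $\cN$ satisfies \eqref{close} and $K\geq2$, then
$$
\meas\big(\cO\setminus\cO(\cN,K)\big)\leq CK^{-1}\meas\cO_0\,.
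$$
\end{theorem}

The proof of Theorem \ref{measure}, given in section \ref{sec:6}, relies only on section \ref{sec:3}.

\section{Proof of the KAM Theorem \ref{KAM}}\label{sec:5}

All our conjugations use the following identity, which is checked by expanding both sides. It holds for
any $\cN,R,Z,X$ such that $I+X$ is invertible:
\begin{equation}\label{conj}
\begin{gathered}
(\cN-R)(I+X)=(I+X)(\cN-Z-R')\,,\\
R':=(I+X)^{-1}\big(R-Z-[\cN,X]+RX-XZ\big)\,.
\end{gathered}
\end{equation}

\subsection{First step}

Let $s_0:=s_*+1$. In this subsection $O(\cdot)$ refers to the norm $\|\cdot\|_{s_0}$.

\begin{proposition}\label{first}
There is an approximate solution $\cU_0$ on $\cO_0$ with $\|\cU_0-\cU^0\|_{s_0}\leq C_0\e$ and
$\err_{s_0}(\cU_0)\leq C_0\e$, where $C_0$ does not depend on $\e$.
\end{proposition}

No parameter has to be discarded here, because of the next lemma.

\begin{lemma}\label{fourwave}{\bf (Four-wave resonances)}
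There is $\gamma_0\in(0,1]$, independent of $\e$, such that the divisors of $\cN^0$ satisfy
$|d|\geq\gamma_0$ at all non-resonant entries with $|k|\in\{0,2\}$.
\end{lemma}

\begin{proof}
The divisor of the entry \eqref{entry} differs by at most $C\e^2$ from
$\bar d:=\bar\om\cdot k-\s\lambda_{j+\jj\cdot k}+\s'\lambda_j$. So it suffices to bound $|\bar d|$ from below.

To a mode $(j,\s)$ we attach the number $\zeta_{(j,\s)}:=\s\lambda_j+j\neq0$. Then
$\mm/\zeta_{(j,\s)}=\s\lambda_j-j$, so the map $\alpha\mapsto\zeta_\alpha$ is injective. It is also odd.
Write $k=\kappa_{\alpha'}-\kappa_{\beta'}$ with $\alpha',\beta'$ tangential. By \eqref{entry} the space
frequencies cancel in both of the following sums, so that
\begin{equation}\label{null}
\bar d=\zeta_{\alpha'}-\zeta_{\beta'}-\zeta_\alpha+\zeta_\beta
=\mm\big(\zeta_{\alpha'}^{-1}-\zeta_{\beta'}^{-1}-\zeta_\alpha^{-1}+\zeta_\beta^{-1}\big)\,.
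\end{equation}

Suppose that $\bar d=0$. The four numbers $\zeta_{\alpha'},-\zeta_{\beta'},-\zeta_\alpha,\zeta_\beta$
then have sum zero, and so do their reciprocals. The monic quartic with these roots is therefore even,
and the roots form two opposite pairs. The three possible pairings give
$$
(\alpha,\alpha')=(\beta,\beta')\,,\qquad(\alpha,\beta)=(\alpha',\beta')\,,\qquad\text{or}\qquad
(\alpha,\beta)=(-\beta',-\alpha')\,.
$$
In each case the entry is resonant. Hence $\bar d\neq0$ at the non-resonant entries.

There are finitely many choices of $k,\s,\s'$, so it remains to let $j\to\pm\infty$. If $\s\neq\s'$,
then $|\bar d|\to\infty$. If $\s=\s'$, the entry is non-resonant only when $k\neq0$, that is,
$\alpha'\neq\beta'$. Either $\zeta_\alpha,\zeta_\beta$ or their reciprocals tend to zero. By \eqref{null},
$\bar d$ tends to $\zeta_{\alpha'}-\zeta_{\beta'}$ or to $\mm(\zeta_{\alpha'}^{-1}-\zeta_{\beta'}^{-1})$,
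and neither is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Let $V^0:=2\sum_l\sqrt{\xi_l}\cos\theta_l$ and $\Delta:=\Omega^0-\Sigma D$. The operator $\Delta$ is
diagonal. Its eigenvalue is $2\s\mu|\xi|$ on a normal mode $(j,\s)$, and $\s\mu(2|\xi|-\xi_l)$ on $l^\s$.
Since $\cD^0W^0=0$, we get from \eqref{system}
\begin{align*}
\cF(W^0)&=E^0+O(\e^4)\,,&E^0&:=\Delta W^0-\frac\mu3(V^0)^3\binom1{-1}=O(\e^2)\,,\\
\cL(W^0)&=\cD^0-R^0+O(\e^4)\,,&R^0&:=\mu(V^0)^2J-\Delta=O(\e^2)\,.
\end{align*}
The coefficient of $e^{\pm\ii\theta_l}$ in $(V^0)^3$ is $3\sqrt{\xi_l}\,(2|\xi|-\xi_l)$. Hence $\Pi E^0=0$.
The mean of $(V^0)^2$ is $2|\xi|$, and its coefficient at $k=\s e_l-\s'e_{l'}\neq0$ is
$(2-\delta_{ll'})\sqrt{\xi_l\xi_{l'}}$. Thus $R^0$ vanishes at the resonant entries with normal modes, and
equals $\s\mu(2-\delta_{ll'})\sqrt{\xi_l\xi_{l'}}$ at the tangential ones, including those with $k=0$.
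In other words $[R^0]=B^0$.

The operator $R^0$ contains only $|k|\in\{0,2\}$. The wave $E^0$ contains only $|k|\in\{1,3\}$, and for such
$k$ we can choose $\beta$ in \eqref{wavediv} with $|k-\kappa_\beta|\in\{0,2\}$. By Lemmata \ref{fourwave}
and \ref{division},
$$
H:=-(\cD^0)^{-1}E^0\qquad\text{and}\qquad X:=(R^0-B^0)/d
$$
are well defined, even, and $O(\e^2)$. Set $\cU_0:=(W^0+H,\,I+X,\,\cN^0)$. By \eqref{taylor},
$$
\cF(W^0+H)=O(\e^4)\,,\qquad\cL(W^0+H)=\cD^0-R^0+O(\e^4)\,.
$$
Since $[\cD^0,X]=R^0-B^0$, identity \eqref{conj}, with $\cD^0$ in place of $\cN$ and $Z=B^0$, shows that
the second error of $\cU_0$ is $O(\e^4)$ too.
\end{proof}

\subsection{KAM step}

\begin{proposition}\label{step}{\bf (KAM step)}
There is a constant $M\geq1$ with the following property. Let $1\leq s'<s\leq s_0$, $K\geq2$, $\eta>0$,
and let $\cU=(W,Q,\cN)$ be an approximate solution on $\cO$. Assume that
\begin{equation}\label{hyp}
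\|\cU-\cU^0\|_s\leq\e^{1/3}\,,\qquad\err_s(\cU)\leq\eta\,,\qquad
K^M\eta\leq\e^{1/3}\,,\qquad e^{-(K-1)(s-s')}\leq\eta\,.
\end{equation}
Then there is an approximate solution $\cU_+$ on $\cO(\cN,K)$ such that
$$
\|\cU_+-\cU\|_s\leq K^M\eta\,,\qquad\err_{s'}(\cU_+)\leq K^M\eta^2\,.
$$
\end{proposition}

The proof occupies the rest of this subsection. All norms are now taken over $\cO(\cN,K)$. We write
$u\lessdot v$ for $u\leq K^Cv$; since $K\geq2$, this notation absorbs constants. The exponents $C$ do not
depend on $M$, which is chosen larger than all of them. So, by \eqref{hyp}, each quantity shown to be
$\lessdot\eta$ is at most $\e^{1/3}$. Note also that \eqref{close} holds, and that $W,Q,Q^{-1}$ have norm
at most $C$.

We split waves and operators as $A=A_\leq+A_>$, where $A_\leq$ collects the terms with $|k|\leq K-1$.
The last inequality in \eqref{hyp} gives
\begin{equation}\label{tail}
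\|A_>\|_{s'}\leq\eta\|A\|_s\,.
\end{equation}

\subsubsection{Homological equations}

\begin{lemma}\label{homo}
(i) For every odd wave $G$ of degree at most $K-1$ there is an even wave $Y$ with $\cN Y=G$ and
$\|Y\|_s\lessdot\e^{-2}\|G\|_s$.

(ii) For every odd operator $A$ of degree at most $K$ with $[A]=0$ there is an even operator $X$ with
$[\cN,X]=A$ and $\|X\|_s\lessdot\e^{-3}\|A\|_s$.
\end{lemma}

\begin{proof}
By Lemma \ref{division}, a division costs a factor $\lessdot\e^{-2}$ for the divisors in \eqref{M1}, which
include those in \eqref{wavediv}. It costs a factor $\lessdot\e^{-3}$ in general. By \eqref{rbound}, each
factor $B$ gains $C\e^2$, and $b^{-1}$ costs $C\e^{-2}$. The estimates and the parities can thus be read off
from the formulas below.

(i) Write $G=G'+\sum_lg_l\psi_l^-$ with $\Pi G'=0$ and $g_l\in\R$, and set
$$
Y:=\cD^{-1}G'+B\cD^{-2}G'-\sum_{l,l'}(b^{-1})_{ll'}\,g_{l'}\,\psi_l^+\,.
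$$
Then $\cN Y=G$ by \eqref{jordan} and \eqref{Tpsi}.

(ii) Let $A':=A-PAP$ be the part of $A$ that involves a tangential mode. With $\ad_B:=[B,\cdot\,]$, set
$$
X:=A/d+\ad_B(A'/d^2)+\ad_B^2(A'/d^3)\,.
$$
By \eqref{jordan}, $\ad_B$ commutes with $[\cD,\cdot\,]$ and $\ad_B^3=0$. Moreover
$\ad_B(A/d)=\ad_B(A'/d)$, because $BP=PB=0$. Hence $[\cD,X]-\ad_BX$ telescopes to $A$.
\end{proof}

\subsubsection{The new wave $W_+$}

Let $G:=Q^{-1}E$. Solve $\cN Y=-G_\leq$ by Lemma \ref{homo}, and put $W_+:=W+QY$. Then
\begin{equation}\label{dW}
\|Y\|_s\,,\ \|W_+-W\|_s\lessdot\e\eta\,.
\end{equation}
By \eqref{errors} we have $E+\cL(W)QY=Q(G_>-RY)$. So \eqref{taylor} and \eqref{tail} show that
$E_+:=\cF(W_+)$ satisfies
\begin{equation}\label{E+}
\|E_+\|_{s'}\leq C\big(\eta\|G\|_s+\|R\|_s\|Y\|_s+\e^2\|Y\|_s^2\big)\lessdot\e^3\eta^2\,.
\end{equation}
At the new wave we have $\cL(W_+)Q=Q(\cN-R_1)$, where, again by \eqref{taylor},
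$$
R_1:=R+Q^{-1}\big(\cL(W)-\cL(W_+)\big)Q\,,\qquad\|R_1\|_s\lessdot\e^3\eta\,.
$$

\subsubsection{The new operator $Q_+$}

Let $Z:=[R_1]$. Solve $[\cN,X]=(R_1-Z)_\leq$ by Lemma \ref{homo}, and put $Q_+:=Q(I+X)$. Then
\begin{equation}\label{dQ}
\|X\|_s\,,\ \|Q_+-Q\|_s\lessdot\eta\,,\qquad\|Z\|_s\lessdot\e^3\eta\,.
\end{equation}
In particular $\|(I+X)^{-1}\|_s\leq2$. By \eqref{conj} and \eqref{tail}, we have
$\cL(W_+)Q_+=Q_+(\cN-Z-R_2)$ with
\begin{equation}\label{R2}
R_2:=(I+X)^{-1}\big((R_1-Z)_>+R_1X-XZ\big)\,,\qquad\|R_2\|_{s'}\lessdot\e^3\eta^2\,.
\end{equation}

\subsubsection{The new normal form $\cN_+$}

Write $Z=\hat r+\sT(\hat b,c)$ as in \eqref{split}. Then $\cN_+:=\cN-\hat r-\sT(\hat b,0)$ is a normal
form, and
\begin{equation}\label{dN}
\|\cN_+-\cN\|_s\lessdot\e^3\eta\,.
\end{equation}
The errors of $\cU_+:=(W_+,Q_+,\cN_+)$ are $E_+$ and $R_+:=R_2+\sT(0,c)$. The term $\sT(0,c)$ has been
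neither removed nor put into the normal form. Translation invariance forces it to be of second order.

\begin{lemma}\label{csmall}
We have $\|c\|\lessdot\e^3\eta^2$.
\end{lemma}

\begin{proof}
Consider the odd waves $\Psi_l:=\xi_l^{-1/2}Q_+^{-1}\partial_lW_+$. Since $s'\geq1$, we have
$\|\partial_lH\|_0\leq\|H\|_{s'}$ for every wave $H$. Moreover $\partial_lW^0=\sqrt{\xi_l}\,\psi_l^-$, and
both $W_+-W^0$ and $Q_+-I$ have norm $O(\e^{1/3})$. Hence $\|\Psi_l-\psi_l^-\|_0\leq C\e^{1/3}$. Since
$\Psi_l$ is odd, it follows that
$$
\Pi\Psi_l=\sum_{l'}u_{l'l}\,\psi_{l'}^-
$$
for a matrix $u$ with $\|u-I\|\leq C\e^{1/3}$. In particular $\|u^{-1}\|\leq2$.

By \eqref{transl},
$$
\big(\cN_+-\sT(0,c)-R_2\big)\Psi_l=\xi_l^{-1/2}Q_+^{-1}\partial_lE_+\,.
$$
We apply $\Pi$ to this identity. By \eqref{jordan}, $\Pi\cN_+\Psi_l=\cN_+\Pi\Psi_l=0$. So \eqref{Tpsi} gives
$$
\sum_{l'}(cu)_{l'l}\,\psi_{l'}^+=-\Pi\big(R_2\Psi_l+\xi_l^{-1/2}Q_+^{-1}\partial_lE_+\big)\,.
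$$
Thus $\|c\|\leq2\|cu\|\leq C(\|R_2\|_{s'}+\|E_+\|_{s'})$, and we conclude by \eqref{E+} and \eqref{R2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step} completed]
The bound on $\cU_+-\cU$ follows from \eqref{dW}, \eqref{dQ} and \eqref{dN}. The bound on the errors
follows from \eqref{E+}, \eqref{R2} and Lemma \ref{csmall}.
\end{proof}

\subsection{KAM iteration}

For $\nu\geq0$ we set
$$
\eta_\nu:=(C_0\e)^{(3/2)^\nu}\,,\qquad K_\nu:=\eta_\nu^{-1/(2M)}\,,\qquad s_\nu:=s_*+2^{-\nu}\,.
$$

\begin{lemma}{\bf (Iterative lemma)}
For $\e$ small there are approximate solutions $\cU_\nu=(W_\nu,Q_\nu,\cN_\nu)$ on compact sets $\cO_\nu$,
with $\cO_{\nu+1}=\cO_\nu(\cN_\nu,K_\nu)$, such that
$$
\|\cU_\nu-\cU^0\|_{s_\nu}\leq\e^{1/3}\,,\qquad\err_{s_\nu}(\cU_\nu)\leq\eta_\nu\,,\qquad
\|\cU_{\nu+1}-\cU_\nu\|_{s_\nu}\leq\eta_\nu^{1/2}\,.
$$
\end{lemma}

\begin{proof}
Proposition \ref{first} provides $\cU_0$. Given $\cU_\nu$, we check the remaining hypotheses of
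Proposition \ref{step}. For $\e$ small and all $\nu$, we have $K_\nu\geq2$ and
$K_\nu^M\eta_\nu=\eta_\nu^{1/2}\leq\e^{1/3}$. Next, $L:=\log(1/\eta_\nu)\geq(3/2)^\nu$, so $2^\nu\leq L^2$ and
$$
(K_\nu-1)(s_\nu-s_{\nu+1})\geq\frac{e^{L/(2M)}-1}{2L^2}\geq L\,,
$$
because $L\geq\log(1/\eta_0)$ is large. Thus \eqref{hyp} holds. We obtain $\cU_{\nu+1}$, at distance at
most $\eta_\nu^{1/2}$ from $\cU_\nu$, with error at most $K_\nu^M\eta_\nu^2=\eta_{\nu+1}$. Its distance from
$\cU^0$ is at most $C_0\e+\sum_{i\geq0}\eta_i^{1/2}\leq C\e^{1/2}\leq\e^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KAM} completed]
Let $\cO_\infty:=\bigcap_\nu\cO_\nu$. On this set $\cU_\nu$ converges, in the norm $\|\cdot\|_{s_*}$, to a
triple $\cU$ with $\|\cU-\cU^0\|_{s_*}\leq\e^{1/3}$. Passing to the limit in \eqref{errors}, coefficient by
coefficient, we get $\cF(W)=0$ and $\cL(W)Q=Q\cN$.

By Theorem \ref{measure}, the relative measure of $\cO_0\setminus\cO_\infty$ is at most
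$C\sum_\nu K_\nu^{-1}\leq C\e^{c_0}$, with $c_0:=1/(2M)$.

Finally let $\om\in\cO_\infty$ and $k\neq0$. Since $K_{\nu+1}=K_\nu^{3/2}$, the first $K_\nu\geq|k|$ is at
most $K_0|k|^{3/2}$. So \eqref{M0} gives $|\om\cdot k|\geq\e^2K_0^{-\tau}|k|^{-3\tau/2}$, and $\om$ is
Diophantine.
\end{proof}

\section{Measure estimates: proof of Theorem \ref{measure}}\label{sec:6}

\begin{lemma}\label{strip}
For every non-resonant entry and every $\gamma>0$,
$$
\meas\{\om\in\cO:\ |d(k,\alpha,\beta)|<\gamma\}\leq C\gamma\e^{-2}\meas\cO_0\,.
$$
The same holds with $\om\cdot k$, $k\neq0$, in place of $d$.
\end{lemma}

\begin{proof}
Summing \eqref{omega} over $l$ gives $2\mu|\xi|=\frac2{2n-1}\sum_l(\om_l-\bar\om_l)$. Let $q_\alpha:=\s$ if
$\alpha=(j,\s)$ is normal, and $q_\alpha:=0$ if $\alpha$ is tangential. By \eqref{Omega},
$$
d=v\cdot\om+\text{const}-r_\alpha+r_\beta\,,\qquad
v:=k-\kappa_\alpha+\kappa_\beta-\frac{2(q_\alpha-q_\beta)}{2n-1}\,(1,\dots,1)\,.
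$$
Suppose that $v=0$. Then the odd number $2n-1\geq3$ divides $2(q_\alpha-q_\beta)\in\{0,\pm2,\pm4\}$. So
$q_\alpha=q_\beta$ and $k=\kappa_\alpha-\kappa_\beta$. Either both modes are tangential, or both are normal
with the same sign, and then $k=0$ and $\alpha=\beta$. In both cases the entry is resonant, which we have
excluded.

Hence $|v_l|\geq1/(2n-1)$ for some $l$. By \eqref{rbound}, $|d(\om)-d(\om')|\geq|\om-\om'|/(2n)$ whenever
$\om-\om'$ is parallel to $e_l$. So our set meets each line of direction $e_l$ in a set of diameter at most
$4n\gamma$. Since $\cO_0$ has diameter at most $C\e^2$ and measure at least $\e^{2n}/C$, Fubini's theorem
gives the claim. For $\om\cdot k$ take $v=k$.
\end{proof}

Fix $k,\s,\s'$ with $|k|\leq K$, and let $j_*:=\lceil K^{n+1}/\e\rceil$. Using Lemma \ref{strip}, we bound
the fraction of $\cO_0$ removed by the corresponding conditions.

\smallskip\noindent
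{\sc Conditions \eqref{M0} and \eqref{M1}.} There are at most $2n+1$ of them. They remove at most $CK^{-\tau}$.

\smallskip\noindent
{\sc Conditions \eqref{M2} with $|j|\leq j_*$.} There are at most $2j_*+1$ of them. They remove at most
$Cj_*\e K^{-\tau}\leq CK^{-n-1}$.

\smallskip\noindent
{\sc Conditions \eqref{M2} with $\pm j>j_*$.} If $\s\neq\s'$, they always hold, by Lemma \ref{high}-(ii).
If $\s=\s'$, we may assume $k\neq0$, since otherwise the entries are resonant. Summing Lemma \ref{high}-(i),
we get
$$
|d(j)-d(\pm j_*)|\leq C\e/j_*\leq C\e^2K^{-n-1}\,.
$$
So, if any of these infinitely many conditions fails, then $|d(\pm j_*)|<C\e^2K^{-n-1}$. The two entries with
$j=\pm j_*$ are non-resonant, because their modes are normal and $k\neq0$. Hence at most $CK^{-n-1}$ is removed.

\smallskip
There are at most $CK^n$ choices of $k,\s,\s'$, and Theorem \ref{measure} follows. \qed

\section{Proof of Theorem \ref{main}}\label{sec:7}

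Let $\cO_\infty$ and $(W,Q,\cN)$ be given by Theorem \ref{KAM}, and let $\mathcal C_\e$ be the preimage of
$\cO_\infty$ under the affine map \eqref{omega}. This set is compact and has the required measure. It is
nowhere dense, because $\cO_\infty$ contains no rationally dependent vector.

\smallskip\noindent
{\sc Reality and regularity.} The antilinear map $w\mapsto(\overline{w_-},\overline{w_+})$ acts on the basis
$e^{\ii k\cdot\vp}\eb_\alpha$ exactly as $\mathcal S$ does. Since $W$ and $Q$ are even and have real
coefficients, this map fixes $W$ and commutes with $Q$.

For $\max_l|{\rm Im}\,\vp_l|\leq1/2$, the norm of $e^{\ii k\cdot\theta}A_k(-\ii\partial_x)$ on
$H^{\rho,p}\times H^{\rho,p}$ is at most
$$
e^{|k|/2+\rho|\jj\cdot k|}\langle\jj\cdot k\rangle^p|A_k|_\infty\leq Ce^{s_*|k|}|A_k|_\infty\,.
$$
Thus $Q(\vp)$ and $Q(\vp)^{-1}$ are analytic families of bounded operators on the phase space. In the same
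way $\vp\mapsto W(\vp,\cdot)$ is an analytic map into the phase space.

\smallskip\noindent
{\sc Existence.} Since $\cF(W)=0$, the function $W(\vp+\om t,x)$ solves \eqref{system}. The corresponding
solution of \eqref{DNLW} is $y=\mathtt y(\vp+\om t+\jj x)$, where
$$
\mathtt y(\theta):=\e\sum_k\lambda_{\jj\cdot k}^{-1}V_k\,e^{\ii k\cdot\theta}\,,\qquad V=W_++W_-\,.
$$
The expansion of $\mathtt y$ and its Lipschitz dependence on $\xi$ follow from $\|W-W^0\|_{s_*}\leq\e^{4/3}$.
The same bound shows that $\vp\mapsto W(\vp,\cdot)$ is $C^1$-close to $\vp\mapsto W^0(\vp,\cdot)$. The latter
is an embedding, because the $\jj_l$ are distinct and $\xi_l\geq\xi_*$. Hence so is the former.

\smallskip\noindent
{\sc Reducibility.} Define the isometry $U(\vp)$ by $U(\vp)\eb_\alpha:=e^{\ii\kappa_\alpha\cdot\vp}\eb_\alpha$.
It too commutes with $w\mapsto(\overline{w_-},\overline{w_+})$. Conjugation by $U$ cancels the tangential
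eigenvalues $\om\cdot\kappa_\alpha$ in $\cN$ and removes the factors $e^{\ii k\cdot\vp}$ from $B$. Write the
unknown of the linearized equation as $(QU)(\vp+\om t)\sum_\alpha z_\alpha\eb_\alpha$. Since
$\cL(W)Q=Q\cN$, that equation becomes
$$
\dot z_\alpha=\ii\Omega_\alpha z_\alpha\quad(\alpha\text{ normal})\,,\qquad
\dot z_{l^\s}=\frac{\ii\s}2\sum_{l'}b_{ll'}\big(z_{(l')^+}+z_{(l')^-}\big)\,.
$$
Real solutions are those with $z_{-\alpha}=\overline{z_\alpha}$. Setting $z_{l^\pm}=\chi_l\pm\ii\vartheta_l$,
and $z_j:=z_{(j,+)}$, $\Omega_j:=\Omega_{(j,+)}$ for $j\notin\mathcal I$, we obtain \eqref{reduced}.

The $\Omega_j$ are real, so the flow of \eqref{reduced} and its inverse have norm $O(1+|t|)$. Therefore all
the Lyapunov exponents vanish. \qed

\end{document}
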